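\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}

\setlist[enumerate]{label=(\thethm.\arabic*), itemsep=.5ex}
\setlist[itemize]{leftmargin=*, label=$\circ$, itemsep=.5ex}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
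\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frs}{\mathfrak s}
\newcommand{\x}{\times}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Semistable slope zero tensors]{Semistable slope zero tensors, reductive structures and quotients of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Graf and Patel, a projective klt variety with ample canonical divisor carries a slope zero tensor exactly when it is a quotient of a bounded symmetric domain of tube type.
We remove the hypothesis on the canonical divisor.
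An arbitrary projective klt variety carries a slope zero tensor that is GIT-semistable at one point exactly when it is a quotient, of an explicit kind, of a Hermitian symmetric space of tube type, with compact and Euclidean factors allowed.
Semistability is automatic in the ample case and cannot be omitted in general.
We deduce this from a uniformization theorem for klt pairs whose tangent bundle has a reductive structure group without transvections, a condition on the group that is optimal.
The proof uses the recent theorem that good minimal models exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Work of Yau, Simpson and Catanese--Di Scala singles out the quotients of bounded symmetric domains among projective manifolds with ample canonical bundle~\cite{Yau78, Sim88, CDS13}.
For domains of tube type, the criterion is the existence of a \emph{slope zero tensor}
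\[ 0 \ne \psi \in \mathrm H^0 \big( X_{\mathrm{reg}}, \Sym^{mn}(\Omega^1_X)(-mK_X) \big), \qquad n = \dim X, \quad m > 0. \]
Graf and Patel extended this criterion to klt varieties with ample canonical divisor~\cite[Thm.~1.2]{GP25b}.
Orbifold results, again in the ample case, are found in~\cite{GP24, Cat25, CF26}.

Two lines of work go beyond the ample case, both for manifolds.
\begin{itemize}
\item Beauville and Catanese--Franciosi studied surfaces with a split tangent bundle or a semispecial tensor~\cite{Bea00, CF09}.
\item Structures modelled on Hermitian symmetric spaces were classified by Kobayashi--Ochiai on K\"ahler--Einstein manifolds~\cite{KO81} and by Hwang--Mok on uniruled manifolds~\cite{HM97}.
Jahnke--Radloff treated flat conformal structures on all projective manifolds~\cite{JR15}.
See~\cite{BM16, McK25} for more general Cartan geometries.
\end{itemize}

The purpose of this article is to prove the theorem of Graf and Patel with no assumption on $K_X$.
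Some care is needed in formulating it.
If $X$ is the product of a K3 surface and a curve $C$ of positive genus, then $\Sym^3(\Omega^1_X)(-K_X)$ contains the pullback of $\cO_C(2K_C)$, so $X$ has a slope zero tensor.
This tensor is degenerate in the following sense.
The value of $\psi$ at a smooth point $p$ is a form of degree $mn$ on $T_pX$, up to a scalar.
We call $\psi$ \emph{semistable} if, for some $p$, this form is semistable for the action of $\SL(T_pX)$.
When $K_X$ is ample, every slope zero tensor is semistable (Remark~\ref{automatic}).

The spaces that occur as universal covers are products
\[ M = \check M \x N, \qquad N = \C^k \x \cD, \]
where $\check M$ is a compact Hermitian symmetric space and $\cD$ is a bounded symmetric domain.
Any of the factors may be a point.
We say that $M$ is \emph{of tube type} if $\cD$ and the noncompact dual of $\check M$ are.
Automorphisms of $M$ permute the fibres of $M \to N$, and so act on $N$.

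\begin{dfn} \label{standard}
A properly discontinuous cocompact group $\Gamma \subset \Aut(M)$ is \emph{standard} if the following hold.
\begin{enumerate}
\item\label{S1} Its image in $\Aut(N)$ has a finite index subgroup $\Lambda \x \Gamma_\cD$, where $\Lambda$ is a lattice of translations of $\C^k$ and $\Gamma_\cD \subset \Aut(\cD)$ is a cocompact lattice.
\item\label{S2} It preserves a holomorphic connection on $M \to N$, that is, a holomorphic complement to the vertical tangent bundle.
\end{enumerate}
\end{dfn}

\begin{thm}[cf.~{\cite[Thm.~1.2]{GP25b}}] \label{main}
For a normal projective variety $X$ with klt singularities, the following are equivalent:
\begin{enumerate}
\item\label{main.1} $X \cong M/\Gamma$, where $M = \check M \x \C^k \x \cD$ is of tube type and $\Gamma$ is a standard group acting freely in codimension one.
\item\label{main.2} $X$ carries a semistable slope zero tensor.
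\end{enumerate}
\end{thm}

In particular, a semistable slope zero tensor forces $X$ to have quotient singularities.
In two cases the conclusion can be stated in terms of finite covers.

\begin{cor} \label{covers}
Let $X$ be as in Theorem~\ref{main}.
Below, $A$ denotes an abelian variety and $Y$ a smooth compact quotient of a bounded symmetric domain of tube type by a freely acting group.
Either may be a point.
\begin{enumerate}
\item\label{covers.1} If $K_X$ is pseudoeffective, then $X$ carries a semistable slope zero tensor if and only if it has a finite quasi-\'etale cover of the form $A \x Y$.
\item\label{covers.2} If $X$ is smooth, then it carries a semistable slope zero tensor if and only if a finite \'etale cover of $X$ is a fibre bundle with a holomorphic connection over some $A \x Y$, whose fibre is a compact Hermitian symmetric space of tube type.
\end{enumerate}
\end{cor}

\subsection*{Reductive structures}

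We obtain Theorem~\ref{main} from a statement about structure groups, which also covers domains that are not of tube type.
Its proof is inductive and requires orbifold boundaries.
A \emph{model} is a product $M = \check M \x \C^k \x \cD$ in which
\begin{itemize}
\item each irreducible factor of $\cD$ is a disc or has rank at least two, and
\item each factor of $\check M$ is an irreducible compact Hermitian symmetric space of rank at least two, or an orbifold line $\bP(a,b)$.
\end{itemize}
Here $\bP(a,b)$ is $\bP^1$ with two orbifold points of coprime orders $a, b \ge 1$.
Definition~\ref{standard} makes sense for models.
We write $G_M \subset \GL_n(\C)$ for the product of the connected complexified isotropy groups of the non-Euclidean factors of $M$.
A one-dimensional factor contributes $\GL_1(\C)$, and $G_M$ acts trivially on $\C^k$.
A \emph{transvection} is a unipotent matrix $g$ with $\rk(g - 1) = 1$.

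\begin{thm} \label{structures}
For an $n$-dimensional projective klt pair $(X, \Delta)$ with standard coefficients, the following are equivalent:
\begin{enumerate}
\item\label{str.1} $(X, \Delta)$ is the orbifold quotient of a model $M$ by a standard group.
\item\label{str.2} The orbifold tangent bundle of $(X, \Delta)$ has a holomorphic reduction of structure group to a reductive group $G \subset \GL_n(\C)$ that contains no transvection.
\end{enumerate}
Given~\ref{str.2}, the group $G_M$ is conjugate to a subgroup of $G$.
\end{thm}

The condition on $G$ is optimal: for every reductive $G$ containing a transvection, some projective manifold with a $G$-structure fails~\ref{str.1} (Remark~\ref{optimal}).

\subsection*{Good minimal models}

In full generality, our results rely on the existence of good minimal models for projective klt pairs, proved in the recent preprints~\cite{OAI26a, OAI26b}.
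This enters only through Fact~\ref{mmp}.
The results are independent of these preprints if $n \le 3$, or if $K_X + \Delta$ is big or semiample.
We do not treat log canonical pairs or non-algebraic K\"ahler spaces.

\subsection*{Sketch of proof}

There are five steps.
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item By Luna's slice theorem, a semistable tensor gives a reductive structure group without transvections.
The theory of prolongations then splits the tangent bundle and provides natural connections.
\item These connections show that a birational contraction onto a standard quotient is an isomorphism.
So we may run the minimal model program.
\item If $K_X + \Delta$ is ample, the connections give the Chern class equality needed in~\cite{GP24}.
\item If $K_X + \Delta$ is semiample but not big, the general fibres of the Iitaka fibration are torus quotients without variation.
Their translation vector fields extend over the singular fibres, and an abelian variety splits off after a finite cover.
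\item A Mori fibre space turns out to be an orbifold fibre bundle with a holomorphic connection, and we apply induction to its base.
\end{enumerate}
Several ingredients are classical.
Section~\ref{sec conn} adapts the normal Cartan connection~\cite{Och70}, normalized by Kostant's codifferential~\cite{Kos61}, to a summand of the tangent bundle.
The extension of vector fields in Step~(4) is Nomizu's argument~\cite{Nom60}.
For manifolds, the study of such structures through torus fibrations and Mori theory appears in~\cite{JR15, BM16}.

\section{Preliminaries}

\subsection{Pairs and orbifolds}

We work over $\C$.
A \emph{pair} $(X, \Delta)$ is a projective klt pair with $\Delta = \sum (1 - 1/m_i) \Delta_i$ and $m_i \in \Z_{>0}$.
Outside a closed subset of codimension at least three, it is locally the quotient of a manifold by a finite group, with branch divisor $\Delta$~\cite[\S2]{CGG24}.
We denote the largest such open set, viewed as a smooth Deligne--Mumford stack, by the corresponding script letter $\cX$.
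The pair is an \emph{orbifold} if this open set is all of $X$.
Bundles, connections and fundamental groups refer to $\cX$, and connections are always holomorphic.

An open subset is \emph{big} if its complement has codimension at least two.
A holomorphic tensor on a big open subset of $\cX$ extends to $\cX$ and is algebraic.
In particular, holomorphic functions on $\cX$ are constant.
Finite covers of a big open subset of $\cX$ extend to finite \emph{orbi-\'etale} covers of $(X, \Delta)$, which are again pairs.

Degrees and second Chern numbers are computed on general complete intersection curves and surfaces, which lie in $\cX$.
They vanish for a bundle with a connection, by Atiyah's description of Chern classes.
Harder--Narasimhan filtrations exist and maximal slopes are additive in tensor products, as one sees on an adapted cover~\cite{GT22}.

A \emph{birational contraction} of pairs is a birational map $\varphi \colon X \dashrightarrow X'$ whose inverse contracts no divisor, with $\Delta' = \varphi_* \Delta$.

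\begin{fct} \label{mmp}
Every pair has a birational contraction to a pair $(X', \Delta')$ of one of the following kinds:
\begin{enumerate}
\item\label{mmp.1} $K_{X'} + \Delta'$ is ample.
\item\label{mmp.2} $K_{X'} + \Delta'$ is semiample and not big.
\item\label{mmp.3} $X'$ is $\Q$-factorial and $(X', \Delta')$ is a Mori fibre space.
\end{enumerate}
\end{fct}

This is~\cite{BCHM10} if $K_X + \Delta$ is big or not pseudoeffective, and it is classical in dimension at most three~\cite{KMM94}.
In the remaining cases a minimal model exists by~\cite{OAI26b}, and its log canonical divisor is semiample by~\cite{OAI26a}.

\begin{fct} \label{known}
Let $(X, \Delta)$ be a pair of dimension $n$.
\begin{enumerate}
\item\label{braun} Every point of $X$ has arbitrarily small neighbourhoods whose orbifold locus has finite fundamental group.
If $-(K_X + \Delta)$ is ample, then $\pi_1(\cX)$ is finite~\cite[Thms.~1 and~2]{Bra21}.
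\item\label{cgg} If $K_X + \Delta \equiv 0$ and $c_2(T_\cX) \cdot H^{n-2} = 0$ for an ample divisor $H$, then an abelian variety is a finite orbi-\'etale cover of $(X, \Delta)$~\cite[Thm.~B and its corollary]{CGG24}.
\item\label{gp} Suppose that $K_X + \Delta$ is ample.
Then $T_\cX$ is semistable with respect to it~\cite{GT22}.
Let $\cD$ be a bounded symmetric domain, and suppose that $T_\cX$ has structure group $G_\cD$.
Let $\cA$ be the bundle associated with the complexified Lie algebra of $\Aut(\cD)$.
If $c_2(\cA) \cdot (K_X + \Delta)^{n-2} = 0$, then $(X, \Delta)$ is an orbifold with universal cover $\cD$~\cite[Thm.~1.2]{GP24}.
\end{enumerate}
\end{fct}

For $n = 1$ the Chern class conditions are empty and the last two statements are classical.
A pair satisfying~\ref{str.1} will be called a \emph{standard quotient} of $M$.

\begin{lem} \label{descent}
If a finite orbi-\'etale cover of $(X, \Delta)$ is a standard quotient of $M$, then so is $(X, \Delta)$.
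\end{lem}

\begin{proof}
The two pairs have the same local universal covers.
Hence $(X, \Delta)$ is an orbifold with universal cover $M$, and its deck group $\Gamma$ has a standard subgroup of finite index.
This gives~\ref{S1}.
The connections on $M \to N$ form an affine space in which $\Gamma$ has a finite orbit.
The barycentre of that orbit gives~\ref{S2}.
\end{proof}

\subsection{Hermitian symmetric spaces and prolongations}

An irreducible compact Hermitian symmetric space $S$ corresponds to a simple complex Lie algebra with a grading $\frs = \frs_{-1} \oplus \frs_0 \oplus \frs_1$.
It is the variety of conjugates of the maximal subalgebra $\frq = \frs_0 \oplus \frs_1$.
The isotropy group $G_S \subset \GL(\frs_{-1})$ has Lie algebra $\frs_0$, acts irreducibly and contains the scalars.
The noncompact dual of $S$ has the same isotropy group.

\begin{fct}[\cite{KV79}, see also~{\cite[\S2]{CDS13}}] \label{tube}
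The space $S$ is of tube type if and only if there is a nonconstant $G_S$-semi-invariant polynomial on $\frs_{-1}$.
\end{fct}

The \emph{first prolongation} of a Lie algebra $\frg \subset \mathfrak{gl}(V)$ is
\[ \frg^{(1)} = \{ \kappa \in \Sym^2 V^* \otimes V \mid \kappa(v, \cdot) \in \frg \text{ for all } v \in V \}. \]
The second prolongation $\frg^{(2)}$ consists of the linear maps $\rho \colon V \to \frg^{(1)}$ with $\rho(u)(v, \cdot) = \rho(v)(u, \cdot)$.
The \emph{trace} of $\kappa \in \frg^{(1)}$ is the linear form $v \mapsto \tr \kappa(v, \cdot)$.

\begin{fct}[Cartan, Kobayashi--Nagano~\cite{KN64}] \label{cartan}
Let $\frg \subset \mathfrak{gl}(V)$ be irreducible with $\frg^{(1)} \ne 0$.
Then either $\frg$ is one of $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{csp}(V)$, $\mathfrak{sp}(V)$, or $(V, \frg) = (\frs_{-1}, \frs_0)$ for some $S$ of rank at least two.
In the latter case $\frg^{(1)} = \frs_1$ and $\frg^{(2)} = 0$.
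\end{fct}

The equality $\frg^{(1)} = \frs_1$ also holds for $S = \bP^1$.
In both cases the trace is an isomorphism $\frs_1 \to V^*$, because it is a nonzero multiple of the Killing pairing.

We call $G \subset \GL(V)$ \emph{admissible} if it is reductive and contains no transvection.
The last condition says that $\frg$ contains no nilpotent endomorphism of rank one.

\begin{lem} \label{decomposition}
Let $G \subset \GL(V)$ be connected and admissible.
There are decompositions
\[ V = V_0 \oplus \dots \oplus V_r, \qquad G = G_0 \x \dots \x G_r, \qquad G_j \subset \GL(V_j), \]
such that $\frg_0^{(1)} = 0$, and for $j \ge 1$ we have $G_j = G_{S_j}$ with $S_j$ equal to $\bP^1$ or irreducible of rank at least two.
Moreover, the trace is injective on $\frg^{(1)}$.
\end{lem}

\begin{proof}
Write $V = \bigoplus U_a$ with $U_a$ irreducible.
For $\kappa \in \frg^{(1)}$ and $a \ne b$, symmetry gives $\kappa(U_a, U_b) \subset U_a \cap U_b = 0$.
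So the endomorphisms $\kappa(v, \cdot)$, with $\kappa \in \frg^{(1)}$ and $v \in U_a$, span an ideal $\frh_a \subset \frg$ that acts trivially on $U_b$ for $b \ne a$.

Suppose that $\frh_a \ne 0$, so that $\frh_a^{(1)} \ne 0$.
As an $\frh_a$-module, $U_a$ is a sum of copies of one irreducible module.
Assume that there are at least two copies.
For $v$ in one of them, $\kappa(v, \cdot)$ kills the other copies by the same symmetry argument, and hence kills all of $U_a$.
This contradicts $\frh_a \ne 0$.
Thus $\frh_a$ is irreducible on $U_a$.
In dimension at least two, $\mathfrak{sl}$ and $\mathfrak{sp}$ contain nilpotents of rank one.
By Fact~\ref{cartan}, $\frh_a$ is therefore one of the stated isotropy algebras, and it contains the scalars of $U_a$.
A complementary ideal acts on $U_a$ by scalars, so $\frg$ is the direct sum of $\frh_a$ and the kernel of the action on $U_a$.

Let $V_1, \dots, V_r$ be the $U_a$ with $\frh_a \ne 0$, and let $V_0$ be the sum of the others.
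Then $\frg^{(1)} = \bigoplus_{j \ge 1} \frg_j^{(1)}$, and all assertions follow.
\end{proof}

\subsection{Tensors and $G$-structures}

Put $V = \C^n$ and let $W$ be a representation of $\GL(V)$.
A \emph{tensor of type $W$} is an equivariant holomorphic map from the frame bundle of $\cX$ to $W$.
Slope zero tensors have type $W_m = \Sym^{mn} V^* \otimes (\det V)^m$, on which the scalars act trivially.

If $G$ is reductive, then $\GL(V)/G$ is affine and embeds as a closed orbit $O$ in some $W$.
A $G$-structure is then the same as a tensor with values in $O$.
In particular, $G$-structures are algebraic, extend across subsets of codimension two, and pass to the target of a birational contraction.
On a finite orbi-\'etale cover, they reduce to the identity component of $G$.

\begin{lem} \label{luna}
Let $\sigma$ be a tensor of type $W$ on a pair.
Let $w$ lie in the unique closed orbit in the orbit closure of some value of $\sigma$.
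Then the stabilizer $G$ of $w$ is reductive, and the pair has a $G$-structure.
\end{lem}

\begin{proof}
Invariant polynomials in $\sigma$ are holomorphic functions on $\cX$, hence constant.
So $\sigma$ takes values in the fibre $Z$ of $W \to W /\!/ \GL(V)$ through $w$.
By Matsushima's criterion $G$ is reductive.
By Luna's slice theorem~\cite[III.1]{Lun73}, $Z$ is a homogeneous fibre bundle over its closed orbit, so there is an equivariant morphism $Z \to \GL(V)/G$.
Compose it with $\sigma$.
\end{proof}

\begin{lem} \label{git}
Let $0 \ne w \in W_m$.
\begin{enumerate}
\item\label{git.1} If the orbit of $w$ is closed, then its stabilizer is admissible.
\item\label{git.2} Let $V = \bigoplus V_i$ be an orthogonal decomposition, and let $H_i \subset \mathrm U(V_i)$ be irreducible groups containing the scalars.
If $w$ is fixed by $\prod H_i$, then it is semistable.
\item\label{git.3} A product of semistable forms is semistable.
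\end{enumerate}
\end{lem}

\begin{proof}
View $w$ as a polynomial $f$ on $V$.
If a nilpotent $\ell \otimes v$ of rank one kills $w$, then $\ell \cdot \partial_v f = 0$.
So $f$ omits a variable and is unstable.
This proves~\ref{git.1}.

In~\ref{git.2}, the linear form $\xi \mapsto \langle \xi w, w \rangle$ on $\mathfrak{gl}(V)$ is invariant under $\prod H_i$.
By Schur's lemma it is a combination of the traces on the $V_i$.
It vanishes on the identity of each $V_i$, hence it is zero.
The orbit of $w$ is then closed by the Kempf--Ness theorem~\cite{KeN79}.

For any one-parameter subgroup, the lowest weight of a product of polynomials is the sum of their lowest weights.
So~\ref{git.3} follows from the Hilbert--Mumford criterion.
\end{proof}

\section{Natural connections} \label{sec conn}

\begin{setup} \label{setup}
Let $G$ be connected and admissible, and let $U$ be a manifold or orbifold with a $G$-structure.
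Lemma~\ref{decomposition} gives a splitting $T_U = E_0 \oplus \dots \oplus E_r$.
Write $p_j \colon T_U \to E_j$ for the projection and $E_j'$ for its kernel.
For $j \ge 1$, let $\cA_j$ be the bundle associated with the graded Lie algebra $\frs$ of $S_j$.
A construction is \emph{natural} if it is compatible with all local biholomorphisms that preserve the $G$-structures.
\end{setup}

\begin{prp} \label{conn}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item\label{bott} Each $E_j$ has a natural partial connection along $E_j'$.
\item\label{E0} The bundle $E_0$ has a natural connection.
\item\label{weyl} If $\det E_j$ has a connection, then so has $E_j$.
If $K_U$ has a connection, then so has $T_U$.
\item\label{tractor} Let $j \ge 1$ and $\rk E_j \ge 2$.
There is a natural filtered bundle of Lie algebras $\cT_j$ with associated graded $\cA_j$, and a natural connection $\bD$ on $\cT_j$ preserving the bracket.
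The subbundle $\cQ_j$ with fibre $\frq$ satisfies $\cT_j / \cQ_j = E_j$, and
\[ \bD_u q \equiv [p_j u, q] \pmod{\cQ_j} \qquad \text{for sections $q$ of $\cQ_j$.} \]
If the $G$-structure is algebraic, then so is $\cT_j$.
\end{enumerate}
\end{prp}

\begin{proof}
For~\ref{bott}, take Bott's partial connection $u \cdot v = p_j [u, v]$.

Fix $j$, and write $p = p_j$.
A local $G_j$-connection $\nabla$ on $E_j$ has a torsion $d^\nabla p$, which is an $E_j$-valued $2$-form.
Adding a $\frg_j$-valued $1$-form $a$ to $\nabla$ changes the torsion by
\[ \partial a (u, v) = a(u) pv - a(v) pu. \]
The kernel of $\partial \colon V^* \otimes \frg_j \to \Lambda^2 V^* \otimes V_j$ is $\frg_j^{(1)}$.
Choose a $G$-invariant complement $C_j$ to its image, and call $\nabla$ \emph{normal} if its torsion has values in $C_j$.
Normal connections exist locally and form a torsor under the bundle with fibre $\frg_j^{(1)}$.
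For $j = 0$ they are unique, which proves~\ref{E0}.

For $j \ge 1$ the trace identifies this bundle with $E_j^*$.
Given a connection on $\det E_j$, there is therefore a unique normal $\nabla$ inducing it in the directions of $E_j$.
This proves the first part of~\ref{weyl}.
Now suppose that $K_U$ has a connection.
For $l \ne j$, the bundle $\det E_l$ has a partial connection along $E_j \subset E_l'$.
Hence so does $\det E_j = K_U^{-1} \otimes \bigotimes_{l \ne j} \det E_l^{-1}$.
Together with~\ref{bott}, this gives a connection on each $\det E_j$, and the second part follows.

For~\ref{tractor} we make a particular choice of $C_j$.
Let $(e_i)$ be a basis of $V_j = \frs_{-1}$, and let $(e^i)$ be the dual basis of $\frs_1$ under the Killing form.
Define maps between $V^* \otimes \frs$ and $\Lambda^2 V^* \otimes \frs$ by
\[ \partial a(u, v) = [pu, a(v)] - [pv, a(u)], \qquad \partial^* \kappa (v) = \sum_i [e^i, \kappa(e_i, v)]. \]
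The first extends the previous $\partial$.
Both are $G$-equivariant.
For the Hermitian product defined by a compact real form of $\frs$ and an orthonormal basis $(e_i)$, the adjoint of $\ad e_i$ is $\ad e^i$.
So $\partial^*$ is adjoint to $\partial$, and we may take $C_j = \ker \partial^* \cap (\Lambda^2 V^* \otimes V_j)$.

If $\rho \in V^* \otimes \frs_1$ and $\partial \rho = 0$, then $\rho$ vanishes on $\ker p$ and defines an element of $\frg_j^{(2)} = 0$.
Thus $\partial^* \partial$ is invertible on $V^* \otimes \frs_1$.

Let $\nabla$ be normal and let $\rho$ be a $1$-form with values in the degree $1$ part of $\cA_j$.
The connection $\nabla + \ad p + \ad \rho$ on $\cA_j$ has curvature $\kappa$ with graded components
\[ \kappa_{-1} = d^\nabla p, \qquad \kappa_0 = R^\nabla + \partial \rho, \qquad \kappa_1. \]
We have $\partial^* \kappa_{-1} = 0$ by normality, and $\partial^* \kappa_1 = 0$ because $\frs_1$ is abelian.
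So there is a unique $\rho$ with $\partial^* \kappa = 0$.
Call the resulting connection $\bD^\nabla$.

Any other normal connection has the form $\nabla' = \nabla + [\eta, p]$, for a unique section $\eta$ of the degree $1$ part.
The gauge transformation $\exp(\ad \eta)$ takes $\bD^\nabla$ to a connection $\nabla' + \ad p + \ad \rho'$ with curvature $\exp(\ad \eta) \kappa$.
Since $\ad \eta$ commutes with $\partial^*$, this connection is $\bD^{\nabla'}$.
The transformations $\exp(\ad \eta)$ satisfy the cocycle condition, again because $\frs_1$ is abelian.
They glue the local copies of $(\cA_j, \bD^\nabla)$ to the desired $(\cT_j, \bD)$.
For an algebraic structure, the construction can be made in the \'etale topology.
\end{proof}

\section{Birational rigidity}

\begin{prp} \label{rigid}
Let $(X, \Delta)$ be a pair with a $G$-structure, where $G$ is connected and admissible.
Let $\varphi \colon (X, \Delta) \dashrightarrow (X', \Delta')$ be a birational contraction onto a standard quotient of a model $M$.
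Then $\varphi$ is an isomorphism.
\end{prp}

\begin{proof}
The $G$-structure induces one on the whole of the orbifold $\cX'$.

\smallskip \noindent
\emph{Step 1: no divisor is contracted.}
Suppose that $\varphi$ contracts a prime divisor $D$.
Take a small polydisc chart $U$ of $\cX$ at a general point of $D$, in which $D = \{ z = 0 \}$, and a chart $U'$ of $\cX'$ at its image.
After a cyclic cover $\pi \colon \wt U \to U$, given by $z = t^e$, the map $\varphi$ lifts to a holomorphic map $g \colon \wt U \to U'$.
It is \'etale outside $\wt D = \{ t = 0 \}$, and $\dim g(\wt D) \le n - 2$.
Outside $\wt D$, the map
\[ \gamma = dg \circ d\pi^{-1} \colon \pi^* T_U \longrightarrow g^* T_{U'} \]
is an isomorphism of $G$-structures.
So it splits as $\gamma = \bigoplus \gamma_j$, and each $\gamma_j$ is meromorphic along $\wt D$.

A horizontal isomorphism between bundles with connections on $\wt U$, given outside $\wt D$, extends to an isomorphism on $\wt U$.
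By~\ref{E0}, this applies to $\gamma_0$.
If $j \ge 1$ and $\rk E_j \ge 2$, it applies to the induced isomorphism between the pullbacks of the bundles $\cT_j$.
The extension preserves the subbundles $\cQ_j$ by continuity.
So $\gamma_j$ extends to an isomorphism as well.

Now let $j \ge 1$ and $\rk E_j = 1$.
In local frames, $\gamma_j$ is a function $h = t^c \cdot (\text{unit})$.
Let $u$ be a section of $E_j'$ on $U$ and let $\wt u$ be its lift to $\wt U$, which has a pole of order at most $e - 1$.
Naturality of~\ref{bott} gives $d \log h(\wt u) = \beta(\wt u)$, where the $1$-form $\beta$ is a difference of pulled back connection forms and so is holomorphic on $\wt U$.
On the other hand,
\[ d \log h (\wt u) = \frac{c \cdot u(z)}{e \, t^e} + O(t^{1-e}). \]
Hence $c \cdot u(z)$ vanishes on $D$.
So either $\gamma_j$ extends to an isomorphism, or $E_j'|_D = T_D$.

The second alternative holds for at most one $j$, and then $T_D$ lies in the sum of the other summands.
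In all cases it follows that $dg = \gamma \circ d\pi$ is injective on $T_{\wt D}$.
This contradicts $\dim g(\wt D) \le n - 2$.

\smallskip \noindent
\emph{Step 2: $\varphi$ is an isomorphism.}
Let $Z$ be the normalized graph of $\varphi$, with projections $p \colon Z \to X$ and $q \colon Z \to X'$.
Let $H$ be ample on $X$.
Its strict transform $H'$ is big, and it is $\Q$-Cartier because $X'$ has quotient singularities.
We claim that $q^* H' \cdot C > 0$ for every curve $C$ contracted by $p$.

By~\ref{braun}, the point $p(C)$ has a neighbourhood $U$ whose orbifold locus has finite fundamental group.
By Step~1, $\varphi$ is an open embedding on a big open subset of that locus, which has the same fundamental group.
Its image in $\pi_1(\cX')$ is finite.
Therefore a finite cover of $p^{-1}(U)$ maps to the space $|M|$ underlying $M$, compatibly with $q$.
So $q(C)$ is the image of a compact curve in $|M|$, which must lie in a fibre $|\check M| \x \{ y \}$.
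The class of $H'$ on this fibre is independent of $y$, and it is big for general $y$.
Since $|\check M|$ is a homogeneous projective manifold, that class is ample.
This proves the claim.

By Step~1, the divisor $R = q^* H' - p^* H$ is exceptional for both $p$ and $q$.
It is positive on the curves contracted by $p$ and negative on those contracted by $q$.
The negativity lemma~\cite[Lemma~3.39]{KM98}, applied to $p$ and to $q$, gives $R = 0$.
Hence neither map contracts a curve, and both are isomorphisms.
\end{proof}

\section{Good minimal models}

In this section and the next, $(X, \Delta)$ is a pair of dimension $n \ge 1$ with a $G$-structure, where $G$ is connected and admissible.
We use the notation of Setup~\ref{setup} on $\cX$.

\begin{prp} \label{ample}
If $K_X + \Delta$ is ample, then $(X, \Delta)$ is a standard quotient of a model $M = \cD$ with $G_\cD = G$.
\end{prp}

\begin{proof}
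By~\ref{gp}, $T_\cX$ is semistable of negative slope.
Its summand $E_0$ has degree zero by~\ref{E0}, so $E_0 = 0$.
Thus $G = G_\cD$, where $\cD$ is the product of the noncompact duals of the $S_j$, and the bundle $\cA$ of~\ref{gp} is $\bigoplus \cA_j$.
Each $\cA_j$ is self-dual, so it suffices to show that $c_2(\cA_j)$ vanishes on a general complete intersection surface.

If $\rk E_j \ge 2$, this holds because $\cA_j$ is the associated graded of a bundle with a connection.
If $\rk E_j = 1$, then $c_2(\cA_j) = -c_1(E_j)^2$.
By~\ref{bott}, the Atiyah class of $E_j$ comes from $\mathrm H^1(\cX, E_j^*)$.
Its square comes from $\mathrm H^2(\cX, \Lambda^2 E_j^*) = 0$.
Now apply~\ref{gp}.
\end{proof}

The next lemma rules out variation in families of tori.

\begin{lem} \label{isotrivial}
Let $Z \to U$ be a smooth family of polarized abelian varieties over a ball.
If the manifold $Z$ has a $G$-structure with $G$ admissible, then the period map is constant.
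\end{lem}

\begin{proof}
Write $Z$ as the quotient of $U \x \C^k$ by the maps
\[ (u, z) \longmapsto (u, z + \delta a + \tau(u) b), \qquad a, b \in \Z^k, \]
where $\delta$ is a constant invertible diagonal matrix and $\tau(u)$ is symmetric.
Fix $u$, and put $V = T_u U \oplus \C^k$.
The differential of such a map is $\exp \xi_b$, where
\[ \xi_b(y, w) = (0, d\tau(y) b). \]
In the coordinate frame, the $G$-structure along $\{ u \} \x \C^k$ is a holomorphic map $\sigma \colon \C^k \to O \subset W$ satisfying
\[ \sigma(z + \delta a + \tau(u) b) = \exp(\xi_b) \, \sigma(z). \]
The action of $\exp \xi_b$ on $W$ is polynomial in $b$.
So $\sigma$ has polynomial growth and is a polynomial.
Being periodic under $\delta \Z^k$, it is constant.
Hence the unipotent elements $\exp \xi_b$ lie in the stabilizer of $\sigma(0)$, a conjugate of $G$.
Its Lie algebra $\frh$ then contains $\xi_b$ for all $b \in \Z^k$, and by linearity for all $b \in \C^k$.

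On $V^* = T_u^* U \oplus \C^k$ define
\[ \kappa \big( (\alpha, b), (\alpha', b') \big) = \big( {}^t b' \, d\tau(\cdot) \, b, \; 0 \big). \]
This is symmetric because $\tau$ is, and $\kappa((\alpha, b), \cdot)$ is the transpose of $\xi_b$.
So $\kappa$ is an element of trace zero in the first prolongation of the transposed algebra ${}^t \frh$.
The transpose of an admissible group is admissible.
Lemma~\ref{decomposition} gives $\kappa = 0$, that is, $d\tau = 0$ at $u$.
\end{proof}

\begin{prp} \label{semiample}
Suppose that $K_X + \Delta$ is semiample and not big.
Then $(X, \Delta)$ has a finite orbi-\'etale cover $A \x (Y, \Delta_Y)$, where $A$ is an abelian variety of positive dimension.
The pair $(Y, \Delta_Y)$ has a $G'$-structure, where $G'$ is admissible and $\{ 1 \} \x G'$ is conjugate to a subgroup of $G$.
\end{prp}

\begin{proof}
Let $f \colon X \to B$ be the Iitaka fibration, and choose $m$ such that $m(K_X + \Delta)$ is the pullback of a very ample divisor.
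A section $s$ of $m(K_X + \Delta)$ defines a connection on $K_\cX$ over $\cX_s = \{ s \ne 0 \}$.
By~\ref{weyl}, we get a connection $\nabla^s$ on the tangent bundle of $\cX_s$.
The sets $\cX_s$ are unions of fibres and cover $\cX$.

\smallskip \noindent
\emph{Step 1: the general fibre.}
A general fibre $(F, \Delta_F)$ is a pair of positive dimension with $K_F + \Delta_F \equiv 0$.
By generic smoothness there is an exact sequence
\[ 0 \longrightarrow T_\cF \longrightarrow T_\cX|_\cF \longrightarrow \cO_\cF^{\oplus \dim B} \longrightarrow 0. \]
The middle term has a connection.
So $c_2(T_\cF)$ vanishes on a general complete intersection surface, and by~\ref{cgg} the fibre has an abelian variety as a finite orbi-\'etale cover.

The same holds for the geometric generic fibre, which is abstractly isomorphic to a very general fibre.
Spreading out gives a dense open set $B^\circ \subset B$, a finite \'etale cover $B' \to B^\circ$, a polarized abelian scheme $Z \to B'$, and a finite orbi-\'etale map $Z \to f^{-1}(B^\circ)$ over $B^\circ$.
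The $G$-structure pulls back to $Z$, so the period map is constant by Lemma~\ref{isotrivial}.
After adding a level structure, we may assume that $Z = A_0 \x B'$ with $A_0$ an abelian variety.

\smallskip \noindent
\emph{Step 2: extension of a vector field.}
A nonzero translation vector field of $A_0$ defines a multivalued vector field $v$ on $\cX$ over $B^\circ$, with finitely many branches.
The Christoffel symbols of the pullback of $\nabla^s$ to $Z$, in product coordinates, are holomorphic functions along the compact fibres.
So they are translation invariant, and every branch of $v$ preserves every $\nabla^s$.

Let $x \in \cX$ be a general point of a divisor lying over $B \setminus B^\circ$, and choose $s$ with $s(x) \ne 0$.
In a chart at $x$, the equation $L_v \nabla^s = 0$ expresses all second derivatives of $v$ linearly in terms of $v$ and its first derivatives.
The coefficients are holomorphic at $x$.
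Solving this system along discs transverse to the divisor shows that every branch of $v$ is single-valued and holomorphic near $x$.

Consequently $v$ becomes single-valued on a finite cover of a big open subset of $\cX$.
We replace $(X, \Delta)$ by the corresponding orbi-\'etale cover.
Then $v$ induces a nonzero vector field on $X$ tangent to $\Delta$, so the group $A = \Aut^\circ(X, \Delta)$ is nontrivial.

\smallskip \noindent
\emph{Step 3: the splitting.}
Suppose that $A$ has a subgroup $L$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$.
Since the pair is klt, $\int_X |s|^{2/m}$ is finite for every section $s$ of $m(K_X + \Delta)$.
This is a proper $L$-invariant function of $s$.
So the orbits of $L$ on the space of sections are bounded, hence trivial.
Thus $L$ preserves a finite measure $|s|^{2/m}$.
But there is an element $g \in L$ such that, for every $x$, the sequence $g^i x$ converges to a point fixed by $L$.
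By Poincar\'e recurrence almost every point is fixed, which is absurd.
So $A$ is an abelian variety, by Chevalley's structure theorem.

A normal projective variety with a faithful action of an abelian variety $A$ has an equivariant morphism to a quotient of $A$ by a finite subgroup~\cite[Thm.~2]{Bri10}.
Let $Y$ be a connected component of a fibre.
Then $A \x Y \to X$ is finite \'etale, and the invariant divisor $\Delta$ pulls back to $A \x \Delta_Y$.

Finally, represent the $G$-structure by a tensor with values in a closed orbit $O \subset W$.
Restrict it to $\{ 0 \} \x \cY$ and trivialize $T_A$.
We obtain a tensor on $(Y, \Delta_Y)$ of type $W$, now viewed as a representation of $\GL_{\dim Y}(\C)$, with values in the closed invariant set $O$.
By Lemma~\ref{luna}, there is a $G'$-structure on $(Y, \Delta_Y)$, where the reductive group $G'$ is the stabilizer in $\GL_{\dim Y}(\C)$ of a point of $O$.
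So $G'$ lies in a conjugate of $G$, and in particular it is admissible.
\end{proof}

\section{Mori fibre spaces}

\begin{lem} \label{fano}
Let $(F, \Delta_F)$ be a pair with $-(K_F + \Delta_F)$ ample.
Let $\cE$ be an algebraic vector bundle on $\cF$ with a connection.
Then the connection is flat with finite monodromy, and every morphism $T_\cF \to \cE$ is zero.
\end{lem}

\begin{proof}
We may pass to a small $\Q$-factorialization, on which $-(K_F + \Delta_F)$ is nef and big.
Fix a polarization there.
We first show that $\mu_{\max}(\Omega^1_\cF) < 0$.

Suppose that $\cG \subset \Omega^1_\cF$ is saturated, of rank $p > 0$ and of nonnegative degree.
Choose a $\Q$-divisor $\Delta^+ \ge \Delta_F$ such that $(F, \Delta^+)$ is klt and $K_F + \Delta^+ \sim_\Q 0$.
On a log resolution $\widehat F$, let $\widehat \Delta$ be the strict transform of $\Delta^+$ plus the reduced exceptional divisor.
Then $K_{\widehat F} + \widehat \Delta$ is $\Q$-linearly equivalent to an effective exceptional divisor.

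For a log smooth log canonical pair with pseudoeffective log canonical divisor, every quotient of the orbifold cotangent sheaf has pseudoeffective determinant~\cite{CP19}.
Apply this to the quotient by the saturated subsheaf $\widehat \cG$ that agrees generically with $\cG$.
Since $\Delta^+ \ge \Delta_F$, the pushforward of $c_1(\widehat \cG)$ to $F$ exceeds $c_1(\cG)$ by an effective class.
We conclude that $-c_1(\cG)$ is pseudoeffective on $F$.
As its degree is at most zero, it is numerically trivial, and hence torsion by the basepoint-free theorem.

So $\det \cG$ becomes trivial on a finite orbi-\'etale cover $F'$, and defines a nonzero $p$-form on $F'_{\mathrm{reg}}$.
But $F'$ underlies a weak log Fano klt pair.
It is therefore rationally connected~\cite{Zha06} and has no nonzero reflexive $p$-forms~\cite[Thm.~5.1]{GKKP11}.
This contradiction shows that $\mu_{\max}(\Omega^1_\cF) < 0$.

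Let $\cE_1 \subset \cE$ be the maximal destabilizing subsheaf.
Its second fundamental form $\cE_1 \to (\cE / \cE_1) \otimes \Omega^1_\cF$ vanishes for slope reasons.
So $\cE_1$ inherits a connection and has degree zero.
Thus $\cE$ is semistable of degree zero.
Comparing slopes again, the curvature $\cE \to \cE \otimes \Omega^2_\cF$ and all morphisms $T_\cF \to \cE$ vanish.
The monodromy is finite by~\ref{braun}.
\end{proof}

\begin{prp} \label{mfs}
Suppose that $X$ is $\Q$-factorial and that $f \colon X \to B$ is a Mori fibre space for $(X, \Delta)$.
\begin{enumerate}
\item\label{mfs.1} There is a $j \ge 1$ such that $E_j$ is the tangent bundle along the general fibre $(F, \Delta_F)$.
This fibre is an orbifold whose universal cover $S$ is $S_j$ if $\rk E_j \ge 2$, and is some $\bP(a,b)$ otherwise.
\item\label{mfs.2} There is a pair $(B, \Delta_B)$ with a $G'$-structure, where $G' = \prod_{l \ne j} G_l$.
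\item\label{mfs.3} If $(B, \Delta_B)$ is a standard quotient of a model $M_B$, then $(X, \Delta)$ is a standard quotient of $S \x M_B$.
\end{enumerate}
\end{prp}

\begin{proof}
We use repeatedly that a $\Q$-divisor of degree zero on the fibres of $f$ is $\Q$-linearly equivalent to a pullback.

\smallskip \noindent
\emph{Step 1: the fibres are tangent to one summand.}
The determinants of the $E_l$ add up to $-(K_X + \Delta)$.
So one of them, say that of $E = E_j$, is $f$-ample.
We have $j \ge 1$ by~\ref{E0}.

Let $l \ne j$.
Over a dense open subset of $B$ we have $(\det E_l)^c \cong (\det E)^d$ for some integers $c > 0$ and $d$.
By~\ref{bott}, $\det E_l$ has a partial connection along $E$, and $\det E$ has one along $E_j'$.
If $d \ne 0$, these combine to a connection on $\det E$, contradicting its ampleness on $F$.
So $d = 0$, and $\det E_l$ has a connection near $F$.
By~\ref{weyl}, so has $E_l$.
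Lemma~\ref{fano} shows that the projection $T_\cF \to E_l|_\cF$ is zero.
Hence $T_\cF \subset E|_\cF$.

The quotient $E|_\cF / T_\cF$ is a direct summand of the trivial normal bundle of $\cF$.
It is trivial, because holomorphic functions on $\cF$ are constant.

\smallskip \noindent
\emph{Step 2: proof of~\ref{mfs.1}.}
If $\rk E = 1$, then $T_\cF = E|_\cF$ and $(F, \Delta_F)$ is an orbifold curve with ample anticanonical class.
Its universal cover is some $\bP(a,b)$.

Let $\rk E \ge 2$.
By Lemma~\ref{fano}, $(\cT_j, \bD)$ becomes the trivial bundle with fibre $\frs$ on a finite orbi-\'etale cover $(F', \Delta')$ of the fibre.
The family of subalgebras $\cQ_j$ defines a map $\delta \colon \cF' \to S_j$ with $\delta^* T_{S_j} = E|_{\cF'}$.
By~\ref{tractor}, its differential is the inclusion $T_{\cF'} \subset E|_{\cF'}$, up to sign.
So $\delta$ is an immersion with trivial normal bundle.

Fix a general point $x \in F'$, and regard $\frs$ as the algebra of vector fields on $S_j$.
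An element that is tangent to $\delta$ at $x$ is tangent to $\delta$ everywhere, since its normal component is constant.
These elements therefore form a subalgebra, which strictly contains the stabilizer of $\delta(x)$.
As that stabilizer is maximal, the subalgebra is $\frs$.
Hence $\delta$ is \'etale and $T_\cF = E|_\cF$.

The vector fields in $\frs$ now lift to $\cF'$.
They integrate to an action of the simply connected group with Lie algebra $\frs$ on $(F', \Delta')$.
The orbit of $x$ is open and has a parabolic stabilizer, so it is compact.
Thus $F' = S_j$ and $\Delta' = 0$.

\smallskip \noindent
\emph{Step 3: proof of~\ref{mfs.2}.}
The base $B$ is $\Q$-factorial.
A prime divisor $D \subset X$ that does not dominate $B$ has degree zero on the fibres.
So it is the full preimage of a prime divisor $P \subset B$.
In a chart of $\cX$ at a general point of $D$, and in suitable coordinates,
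\[ f = (z_1^{m_P}, z_2, \dots, z_{\dim B}) \]
for some $m_P \ge 1$.
Put $\Delta_B = \sum_P (1 - 1/m_P) P$.

Choose an effective $\Q$-divisor $H$ such that $(X, \Delta + H)$ is klt and $K_X + \Delta + H$ is $\Q$-linearly trivial over $B$.
By~\cite[Thm.~0.2 and its proof]{Amb05}, there is a klt pair $(B, \Delta_B^+)$ whose boundary is the discriminant plus an effective divisor.
The log canonical threshold of $f^* P$ over the generic point of $P$ is at most $1/m_P$, so $\Delta_B^+ \ge \Delta_B$.
Therefore $(B, \Delta_B)$ is klt.

By the local form of $f$, it lifts to a submersion from a big open subset of $\cX$ to $\cB$.
The vertical tangent bundle agrees with $E$ generically, hence everywhere.
So on this subset $df$ induces an isomorphism
\begin{equation} \label{horizontal}
E_j' \cong f^* T_\cB. \tag{$*$}
\end{equation}
The $G'$-structure of $E_j'$ is thus a section of the pullback of a tensor bundle on $\cB$, with values in a closed orbit.
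It is constant along the general fibres.
So it descends to $\cB$, and it is regular in codimension one because the submersion meets the generic point of every divisor.
This gives the $G'$-structure on $(B, \Delta_B)$.

\smallskip \noindent
\emph{Step 4: proof of~\ref{mfs.3}.}
Now $(B, \Delta_B)$ is an orbifold.
Let $U \to B$ be a chart, with $U$ a ball.
Let $X_U$ be the normalization of the component of $X \x_B U$ that dominates $U$.
By Step~3, $X_U$ is an orbi-\'etale cover of an open subset of $(X, \Delta)$, for a suitable boundary $\Delta_U$.
Using~\eqref{horizontal}, the constant vector fields on $U$ lift to a big open subset of its orbifold locus.
By normality they lift to vector fields on $X_U$ tangent to $\Delta_U$.
Since $X_U \to U$ is proper, flowing along the rays of $U$ gives
\[ (X_U, \Delta_U) \cong (F, \Delta_F) \x U. \]
Thus $(X, \Delta)$ is an orbifold, $\cX \to \cB$ is a fibre bundle with fibre $\cF$, and $E_j'$ is a connection on it.

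Pull this bundle back to $M_B = \check M_B \x N$.
In the Harish-Chandra realization, $N$ is convex.
Parallel transport along its rays shows that the bundle is pulled back from $\check M_B$.
Choose $m$ such that $-m(K_F + \Delta_F)$ is very ample.
The spaces of sections of this divisor on the fibres form a vector bundle on $\check M_B$, with a connection induced by parallel transport.
By GAGA and Lemma~\ref{fano}, this connection is flat.
Its monodromy is trivial, since $\check M_B$ is simply connected.
So parallel transport around any loop in $\check M_B$ is the identity of $F$, and our fibre bundle is trivial.

It follows that $\cF \x M_B$ covers $\cX$, whose universal cover is therefore $M = S \x M_B$.
The deck group $\Gamma$ surjects onto that of $M_B \to \cB$, and the projection $M \to M_B$ is equivariant.
This gives~\ref{S1}.
Lifting an invariant connection on $M_B \to N$ through~\eqref{horizontal} gives~\ref{S2}.
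\end{proof}

\section{Proof of Theorem~\ref{structures}, Theorem~\ref{main} and Corollary~\ref{covers}}

\begin{proof}[Proof of Theorem~\ref{structures}]
``\ref{str.2} $\Rightarrow$ \ref{str.1}'':
We prove this, together with the assertion about $G_M$, by induction on $n$.
The case $n = 0$ is trivial.
By Lemma~\ref{descent}, we may assume that $G$ is connected.
Take a birational contraction to $(X', \Delta')$ as in Fact~\ref{mmp}.
This pair inherits the $G$-structure.
By Proposition~\ref{rigid}, it suffices to prove the statement for $(X', \Delta')$.

Case~\ref{mmp.1} is Proposition~\ref{ample}.

In case~\ref{mmp.2}, Proposition~\ref{semiample} gives a cover $A \x (Y, \Delta_Y)$.
By induction, $(Y, \Delta_Y)$ is a standard quotient of a model $M_Y$, with $G_{M_Y}$ conjugate into $G'$.
Then the cover is a standard quotient of $M = \C^{\dim A} \x M_Y$, and $G_M$ is conjugate into $G$.
Conclude by Lemma~\ref{descent}.

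In case~\ref{mmp.3}, apply induction to the pair $(B, \Delta_B)$ of Proposition~\ref{mfs}.
By~\ref{mfs.3}, we get a standard quotient of $M = S \x M_B$.
The group $G_M = G_j \x G_{M_B}$ is conjugate into $G_j \x G' = G$.

\smallskip
``\ref{str.1} $\Rightarrow$ \ref{str.2}'':
Let $\Gamma$ be the standard group.
It has a normal subgroup $\Gamma_1$ of finite index that acts on $N$ through $\Lambda \x \Aut^\circ(\cD)$, and on the fibres through $\Aut^\circ(\check M)$.
The invariant connection identifies $T_M$ with the sum of the vertical tangent bundle and the pullback of $T_N$.
The natural structures on the factors thus combine to a $\Gamma_1$-invariant $G_M$-structure on $M$.

The group $G_M$ contains no transvection.
Indeed, a nilpotent of rank one would lie in a single factor of rank at least two, and an element $\ell \otimes v$ of that factor would give the nonzero element $\ell^3 \otimes v$ of its second prolongation.

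View the $G_M$-structure as a tensor with values in a closed orbit $O \subset W$.
Its translates under $\Gamma / \Gamma_1$ define a $\Gamma$-invariant tensor with values in a symmetric product of the variety $O$.
This affine variety embeds as a closed invariant subset of a representation.
The identity component of the stabilizer of any of its points lies in a conjugate of $G_M$.
So Lemma~\ref{luna} gives an admissible structure group on $(X, \Delta)$.
\end{proof}

If $K_X + \Delta$ is semiample, then so is $K_Y + \Delta_Y$ in Proposition~\ref{semiample}.
The induction then stays among semiample pairs and needs only their canonical models in the big case.
If $K_X + \Delta$ is big, only~\ref{mmp.1} occurs.
If $n \le 3$, Fact~\ref{mmp} is classical at every stage.
This justifies the claim in the introduction about~\cite{OAI26a, OAI26b}.

\begin{proof}[Proof of Theorem~\ref{main}]
``\ref{main.2} $\Rightarrow$ \ref{main.1}'':
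The closed orbit in the orbit closure of a semistable value of $\psi$ contains a vector $w \ne 0$.
By Lemma~\ref{luna} and~\ref{git.1}, $X$ has a $G$-structure, where the stabilizer $G$ of $w$ is admissible.
Theorem~\ref{structures} gives $X \cong M / \Gamma$ with $\Gamma$ standard.
Since $\Delta = 0$, the action is free in codimension one, and the only orbifold line that can occur in $\check M$ is $\bP^1$.

After conjugation, $G_M$ fixes $w$.
Let $V_i$ be the tangent space of an irreducible non-Euclidean factor of $M$.
As a polynomial, $w$ is semi-invariant under the isotropy group of this factor.
Since that group contains the scalars of $V_i$, the polynomial is homogeneous of degree $m \dim V_i > 0$ in the variables of $V_i$.
Give the other variables general values.
By Fact~\ref{tube}, the factor is of tube type.

\smallskip
``\ref{main.1} $\Rightarrow$ \ref{main.2}'':
Tube domains have no ball factors of dimension at least two, so $M$ is a model.
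As in the preceding proof, it has a $G_M$-structure that is invariant under a normal subgroup $\Gamma_1 \subset \Gamma$ of finite index.
For sufficiently divisible $m$, Fact~\ref{tube} provides a nonzero semi-invariant $f_i$ of degree $m \dim V_i$ on each $V_i$.
Let $z_1, \dots, z_k$ be the coordinates of $\C^k$.
Then
\[ w = (z_1 \cdots z_k)^m \prod_i f_i \]
defines a $G_M$-invariant vector in $W_m$.
It is semistable by~\ref{git.2}, where $\C^k$ is split into its coordinate lines.
So $w$ defines a $\Gamma_1$-invariant slope zero tensor on $M$ that is semistable at every point.
The product of its translates under $\Gamma / \Gamma_1$ is $\Gamma$-invariant, and it is semistable by~\ref{git.3}.
It descends to $X_{\mathrm{reg}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{covers}]
Suppose that $X = M / \Gamma$ as in Theorem~\ref{main}.
By Selberg's lemma, we may take $\Gamma_\cD$ in~\ref{S1} to be torsion-free.
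Let $\Gamma_1$ be the preimage of $\Lambda \x \Gamma_\cD$, and put $A = \C^k / \Lambda$ and $Y = \cD / \Gamma_\cD$.
The finite quasi-\'etale cover $M / \Gamma_1$ of $X$ maps onto $A \x Y$, so $A$ is an abelian variety.

If $\check M$ is not a point, its curves give a covering family of $K_X$-negative curves.
So if $K_X$ is pseudoeffective, then $M / \Gamma_1 = A \x Y$.

If $X$ is smooth, then $\Gamma$ acts freely on $M$ by purity of the branch locus.
Every automorphism of $\check M$ has a fixed point, by the holomorphic Lefschetz formula.
So $\Gamma_1$ acts faithfully on $N$.
Then $M / \Gamma_1 \to A \x Y$ is a bundle with fibre $\check M$, and it has a connection by~\ref{S2}.

Conversely, a bundle with a connection over $A \x Y$ becomes trivial on $N$, by parallel transport along rays.
So the covers in~\ref{covers.1} and~\ref{covers.2} are standard quotients of tube type.
Apply Lemma~\ref{descent} and Theorem~\ref{main}.
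\end{proof}

\begin{rem} \label{automatic}
Let $K_X$ be ample.
By the Bochner principle~\cite[Cor.~3.4]{GP25a}, a slope zero tensor is parallel for the K\"ahler--Einstein metric on $X_{\mathrm{reg}}$.
The restricted holonomy group of this metric is a product of irreducible factors, each containing the scalars~\cite[\S3]{GP25b}.
So the tensor is semistable by~\ref{git.2}.
Ampleness also forces $M = \cD$.
Thus~\cite[Thm.~1.2]{GP25b} is the ample case of Theorem~\ref{main}.
\end{rem}

\begin{rem} \label{optimal}
Let $G \subset \GL_n(\C)$ be a reductive group that contains a transvection.
By the Jacobson--Morozov theorem, $G$ contains a copy of $\SL_2(\C)$ acting in the standard way on a plane and trivially on a complement.
So the product of a projective K3 surface and an abelian variety of dimension $n - 2$ has a $G$-structure.
Its universal cover is not a model, since the maximal compact connected subvarieties of that cover are K3 surfaces.
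\end{rem}

\end{document}
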